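\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Perfect crystals and reversible cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every affine Lie algebra and every level, we identify the perfect crystals with the sequential automorphisms of a single infinite crystal. In type $A^{(1)}_n$, $n\geq2$, we use this to realize every one-dimensional reversible cellular automaton by a simple perfect crystal of level one, so that composition becomes the tensor product. It follows that no algorithm decides whether a perfect crystal has a tensor power which is a product of Kirillov--Reshetikhin crystals. It also follows that no local axioms single out these products.
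\end{abstract}
\maketitle

\section{Introduction}
Perfect crystals were introduced in \cite{KMN92} in order to realize the highest weight crystals of an affine Lie algebra as sets of semi-infinite paths. The standard examples are Kirillov--Reshetikhin crystals (KR crystals for short) and their tensor products, see \cite{BFKL06}, \cite{FOS10}. Combinatorial models for KR crystals include tableaux \cite{Sh02}, polytopes \cite{Ku12} and PBW data \cite{JS26}. The polytope model of \cite{Ku12} is identified with a KR crystal by two purely combinatorial tools: the local axioms of Stembridge \cite{St03} and the uniqueness of the promotion operator.

This raises the question of which finite affine crystals exist at all, and whether tensor products of KR crystals can be recognized among them by such tools. Kashiwara conjectured that every good crystal is a tensor product of KR crystals \cite{Ka05}; here the crystal is required to come from a module. Bandlow, Schilling and Thi\'ery studied the problem in type $A^{(1)}_n$ without reference to modules \cite{BST10}. They classified the promotion operators on a tensor product of two rectangles, and conjectured that the connected one is unique for any number of factors.

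In this paper we translate the problem for perfect crystals into dynamics. Fix a level $\ell$. Let $\cL$ and $\cR$ be the disjoint unions of the crystals $B(\Lambda)$ and $B(-\Lambda)$ respectively, where $\Lambda$ runs over the dominant classical weights of level $\ell$. We call a finite crystal $X$ perfect if it has the property for which the notion was introduced, namely $\cL\otimes X\cong\cL$ and $X\otimes\cR\cong\cR$. Moving the middle factor of $\cL\otimes X\otimes\cR$ from the right half to the left half defines an automorphism $S_X$ of $\cH=\cL\otimes\cR$. We call an automorphism of $\cH$ sequential if its underlying bijection of sets factors in this way through some finite \emph{set}. Our first result holds for all affine types and all levels.

\medskip\noindent
{\bf Theorem~A.} {\it The map $X\mapsto S_X$ is a bijection from the isomorphism classes of perfect crystals of level $\ell$ to the sequential automorphisms of $\cH$. It satisfies $S_{X\otimes Y}=S_YS_X$.}
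\medskip

In type $A^{(1)}_n$ and level one, $\cH$ is a set of two-sided infinite words, and the crystal $B=B^{1,1}$ of the vector representation corresponds to the shift. We show that there are many other sequential automorphisms. For a finite alphabet $\Sigma$, let $\Aut(\Sigma^\Z)$ be the group of reversible cellular automata on $\Sigma^\Z$. Our main theorem is the following.

\medskip\noindent
{\bf Theorem~B.} {\it Let $n\geq2$ and let $\Sigma$ be a finite alphabet. For every $F\in\Aut(\Sigma^\Z)$ and every sufficiently large $k$ there is a perfect crystal $X_{F,k}$ of type $A_n^{(1)}$ and level one, such that:
\begin{enumerate}
\item $X_{F,k}\otimes X_{G,l}\cong X_{GF,k+l}$, and $X_{F,k}\cong X_{G,k}$ only if $F=G$;
\item $X_{F,k}$ is regular and simple, has the character of $B^{\otimes k}$, and admits a promotion operator and an energy function;
\item $X_{F,k}$ is a tensor product of KR crystals if and only if $F=\id$.
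\end{enumerate}}
\medskip

Thus the tensor product of perfect crystals is at least as complicated as the composition of reversible cellular automata. In particular, the uniqueness in \cite[Conjecture~1.4]{BST10} fails. More importantly, we obtain two obstructions to any repaired classification.

\medskip\noindent
{\bf Theorem~C.} {\it Fix $n\geq2$ and consider simple perfect crystals of type $A_n^{(1)}$ and level one.
\begin{enumerate}
\item No algorithm decides, given the graph of such a crystal $X$, whether some power $X^{\otimes m}$, $m\geq1$, is a tensor product of KR crystals.
\item For every $r$ there is such a crystal which is not a tensor product of KR crystals, although each of its balls of radius $r$ is isomorphic to a ball in a tensor power of $B$.
\end{enumerate}}
\medskip

Theorems B and C concern type $A^{(1)}_n$ and level one only. We do not claim that the crystals $X_{F,k}$ come from modules, so Kashiwara's conjecture is not affected.

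Several ideas come from earlier work. The crystal $\cH$ is the space of states of \cite{DFJMN93} at $q=0$, and $S_X$ is modelled on the translation operator defined there by vertex operators. Our runs are inspired by the domain walls and crystalline spinons of \cite{DFJMN93}, \cite{NY96}. From symbolic dynamics we take the conveyor belt construction of Kim and Roush \cite{KR90}, the block decomposition of Kari \cite{Ka96}, and an undecidability theorem of Kari and Ollinger \cite{KO08}.

The paper is arranged as follows. Section~\ref{s2} contains the definitions and Section~\ref{s3} the proof of Theorem~A. In Section~\ref{s4} we define local moves on words which commute with all Kashiwara operators. In Section~\ref{s5} these moves are used to simulate cellular automata. Theorems B and C are proved in Section~\ref{s6}.

\section{Notation and main definitions}\label{s2}
Let $\mathfrak g$ be an affine Lie algebra with index set $I$ and classical weight lattice $P=\bigoplus_{i\in I}\Z\Lambda_i$. All crystals are nonempty, semiregular and $P$-weighted. We write $\eps(b)=\sum_i\eps_i(b)\Lambda_i$ and $\ph(b)=\sum_i\ph_i(b)\Lambda_i$, so that $\wt(b)=\ph(b)-\eps(b)$. With $t_+=\max(t,0)$, the tensor product satisfies
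\begin{equation}\label{tens}
\begin{aligned}
\eps_i(a\otimes b)&=\eps_i(a)+(\eps_i(b)-\ph_i(a))_+,\\
\ph_i(a\otimes b)&=\ph_i(b)+(\ph_i(a)-\eps_i(b))_+.
\end{aligned}
\end{equation}
The operator $\te_i$ acts on $a$ if $\ph_i(a)\geq\eps_i(b)$, and $\tf_i$ acts on $a$ if $\ph_i(a)>\eps_i(b)$. Otherwise they act on $b$.

\subsection{Finite crystals}
A crystal is \emph{regular} if for every $J\subsetneq I$ its $J$-arrows form a disjoint union of highest weight crystals. The Weyl group acts on a regular crystal by reflecting strings. An element is \emph{extremal} if every element of its orbit lies at an end of each of its strings. A finite regular crystal is \emph{simple} if the weights of its extremal elements form one orbit and have multiplicity one \cite{AK97}.

An \emph{energy function} on $X$ is a map $H\colon X\otimes X\to\Z$ which is unchanged by $\te_i$ for $i\neq0$, and which changes by $+1$ or $-1$ when $\te_0$ acts on the left or the right factor respectively. In type $A_n^{(1)}$, a \emph{promotion operator} is a bijection $\pr$ with $\pr\te_i=\te_{i+1}\pr$ for all $i\in\Z/(n+1)\Z$ and $\pr^{n+1}=\id$. A \emph{ball} in a crystal is a ball in its underlying graph, together with the coloured arrows and the values of $\eps$ and $\ph$.

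\subsection{Perfect crystals}
Fix $\ell\geq1$ and put
$$\cL=\bigsqcup_\Lambda B(\Lambda),\qquad \cR=\bigsqcup_\Lambda B(-\Lambda),\qquad \cH=\cL\otimes\cR,$$
where $\Lambda\in P$ is dominant of level $\ell$, and $B(-\Lambda)$ is the crystal of lowest weight $-\Lambda$.

\begin{defn}
A finite crystal $X$ is \emph{perfect of level $\ell$} if there are isomorphisms
$$\alpha\colon\cL\otimes X\to\cL,\qquad \beta\colon X\otimes\cR\to\cR.$$
\end{defn}

The maps $\alpha$ and $\beta$ are unique, because $\cL$ and $\cR$ have no nontrivial automorphisms. Tensor products of perfect crystals of level $\ell$ are again perfect, and we allow the trivial crystal. The perfect crystals of \cite{KMN92} have this property by the path realization \cite[\S4]{KMN92}, applied to the crystal and to its dual.

\begin{lem}\label{basic}
A perfect crystal $X$ is regular and connected. If $\ell=1$ and $|X|>1$, then $\ph(b)\neq0$ for all $b\in X$, and each dominant weight of level one equals $\eps(b)$ for exactly one $b$.
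\end{lem}
\begin{proof}
Let $J\subsetneq I$ and let $Y$ be a $J$-component of $\cL$, with dual $Y^\vee$. The $J$-crystal $Y^\vee\otimes(Y\otimes X)$ is a union of highest weight crystals. It contains a copy of $X$, since $Y^\vee\otimes Y$ has a trivial component. Hence $X$ is regular.

Counting components in $\cL\otimes X\cong\cL$ shows that each $B(\Lambda)\otimes X$ is a single highest weight crystal. Therefore $X$ is connected, and exactly one $b$ satisfies $\eps(b)\leq\Lambda$. The weights of $X$ have level zero. So if one of $\eps(b)$, $\ph(b)$ vanishes, then both do and $X=\{b\}$. The last assertions follow.
\end{proof}

\section{Perfect crystals and automorphisms}\label{s3}
The aim of this section is to recover a perfect crystal from one automorphism of $\cH$.

\begin{defn}
A crystal automorphism $S$ of $\cH$ is \emph{sequential} if there are a finite set $X$ and bijections of sets $\alpha\colon\cL\times X\to\cL$ and $\beta\colon X\times\cR\to\cR$ such that
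\begin{equation}\label{seq}
S\big(x\otimes\beta(b,z)\big)=\alpha(x,b)\otimes z\qquad(x\in\cL,\ b\in X,\ z\in\cR).
\end{equation}
We call $(X,\alpha,\beta)$ a \emph{presentation} of $S$.
\end{defn}

For a perfect crystal $X$, formula \eqref{seq} defines a sequential automorphism $S_X$. Applying it twice gives $S_{X\otimes Y}=S_YS_X$.

\begin{lem}\label{uniq}
For two presentations $(X,\alpha,\beta)$ and $(X',\alpha',\beta')$ of $S$ there is a unique bijection $\Psi\colon X\to X'$ with $\alpha(x,b)=\alpha'(x,\Psi b)$ and $\beta(b,z)=\beta'(\Psi b,z)$.
\end{lem}
\begin{proof}
Write $\beta(b,z)=\beta'(b',z')$. Evaluating $S$ in both presentations gives $z'=z$ and $\alpha(x,b)=\alpha'(x,b')$ for every $x$. The last equation determines $b'$ from $b$, independently of $z$. Exchanging the two presentations gives the inverse map.
\end{proof}

\begin{prop}\label{struct}
If $(X,\alpha,\beta)$ is a presentation of an automorphism $S$, then $X$ has a unique crystal structure for which $\alpha$ and $\beta$ are isomorphisms of crystals.
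\end{prop}
\begin{proof}
By \eqref{seq} we have $\wt\beta(b,z)-\wt z=\wt\alpha(x,b)-\wt x$. This weight therefore depends only on $b$, and we call it $\wt(b)$.

Fix $i\in I$. Let $x_0\in\cL$ and $z_0\in\cR$ denote arbitrary elements with $\ph_i(x_0)=0$ and $\eps_i(z_0)=0$. Applying $\eps_i$ to \eqref{seq} gives
\begin{equation}\label{epseq}
\eps_i(x)+\big(\eps_i(\beta(b,z))-\ph_i(x)\big)_+=\eps_i(\alpha(x,b))+\big(\eps_i(z)-\ph_i(\alpha(x,b))\big)_+.
\end{equation}
For $(x,z)=(x_0,z_0)$ this reads
$$\eps_i(\beta(b,z_0))=\eps_i(\alpha(x_0,b))-\eps_i(x_0).$$
The common value depends only on $b$. We call it $\eps_i(b)$, and we put $\ph_i(b)=\eps_i(b)+\langle\alpha_i^\vee,\wt(b)\rangle$. Taking $z=z_0$ in \eqref{epseq} shows that $\eps_i(\alpha(x,b))$ is given by the rule \eqref{tens}. By comparing weights, so is $\ph_i(\alpha(x,b))$. Taking $x=x_0$ then shows the same for $\beta(b,z)$.

Now identify both sides of \eqref{seq} with the triple $(x,b,z)$ and apply $\te_i$. There are three cases.
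\begin{enumerate}
\item If $\ph_i(x)\geq\eps_i(\beta(b,z))$, the left side shows that the result is $(\te_ix,b,z)$.
\item If $\eps_i(z)>\ph_i(\alpha(x,b))$, the right side shows that the result is $(x,b,\te_iz)$.
\item Otherwise $x$ and $z$ are both unchanged. The result is $(x,b',z)$, where
$$\alpha(x,b')=\te_i\alpha(x,b),\qquad\beta(b',z)=\te_i\beta(b,z).$$
\end{enumerate}
By \eqref{tens}, the third case occurs exactly when $\ph_i(x)<\eps_i(b)$ and $\eps_i(z)\leq\ph_i(b)$. For fixed $b$ with $\eps_i(b)>0$, these pairs $(x,z)$ form a nonempty product set. The first equation in (3) shows that $b'$ is independent of $z$, and the second that it is independent of $x$. We define $\te_ib=b'$, and $\te_ib=0$ if $\eps_i(b)=0$.

Taking $z=z_0$ in the three cases shows that $\alpha$ commutes with $\te_i$. Taking $x=x_0$ shows the same for $\beta$. The operator $\tf_i$ is constructed in the same way, the third case now being $\ph_i(x)\leq\eps_i(b)$ and $\eps_i(z)<\ph_i(b)$.

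Finally, the injection $b\mapsto\alpha(x_0,b)$ commutes with $\tf_i$, and with $\te_i$ whenever $\eps_i(b)>0$. It preserves $\ph_i$ and shifts $\eps_i$ by a constant. This proves the crystal axioms for $X$, and also the uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem A]
The map $X\mapsto S_X$ is surjective by Proposition~\ref{struct}. It is injective on isomorphism classes by Lemma~\ref{uniq} and the uniqueness in Proposition~\ref{struct}.
\end{proof}

\begin{cor}
Perfect crystals of level $\ell$ satisfy both cancellation laws for the tensor product. A combinatorial $R$-matrix $X\otimes Y\cong Y\otimes X$ exists if and only if $S_X$ and $S_Y$ commute.
\end{cor}

\section{Moves on words}\label{s4}
From now on $\mathfrak g$ is of type $A^{(1)}_n$ with $n\geq2$, and $\ell=1$. We put $N=n+1$ and $I=\Z/N\Z$. The crystal $B$ has the letters $a\in\Z/N\Z$ as elements, with $\tf_i(i)=i+1$.

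By the path realization, $\cH$ is the set of \emph{words} $w=(w_p)_{p\in\Z}$ in these letters such that $w_{p+1}=w_p+1$ for all large $|p|$. The left half $(w_p)_{p\leq0}$ is the component in $\cL$, and the right half $(w_p)_{p\geq1}$ is the component in $\cR$. To compute the Kashiwara operators, one matches letters $i$ with later letters $i+1$ like brackets. Then $\te_i$ changes the rightmost unmatched $i+1$, and $\tf_i$ changes the leftmost unmatched $i$. The automorphism $S_B$ is the shift $\sh$, given by $(\sh w)_p=w_{p+1}$. We write $\pr$ for the map which adds $1$ to every letter.

\subsection{Tight positions}
A \emph{lift} of $w$ is a sequence of integers $\lambda_p\equiv w_p\pmod N$ with
$$0\leq\lambda_p-\lambda_{p+1}\leq N-1.$$
It is unique up to adding a multiple of $N$ to all terms. Let $s_pw$ be the word obtained by exchanging $w_p$ and $w_{p+1}$.

\begin{defn}
The position $p$ is \emph{tight} if $\lambda_{p-1}-\lambda_{p+1}\leq N-1$. We put $\tau_p(w)=1$ in this case and $\tau_p(w)=0$ otherwise. If $\tau_p(w)\neq\tau_{p+1}(w)$, we call $w\mapsto s_pw$ a \emph{move at $p$}. It is \emph{forward} if $\tau_p(w)=1$ and \emph{backward} otherwise.
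\end{defn}

Every word has finitely many tight positions, and hence finitely many moves.

\begin{ex}
Let $n=2$. The following are two forward moves, with the tight letters underlined:
$$\cdots23\underline{11}231\cdots\ \longmapsto\ \cdots2312\underline{1}31\cdots\ \longmapsto\ \cdots23123\underline{11}\cdots$$
\end{ex}

\begin{lem}\label{move}
Let $w\mapsto w'$ be a forward move at $p$. A lift of $w'$ is obtained by replacing $(\lambda_p,\lambda_{p+1})$ with $(\lambda_{p+1},\lambda_p-N)$. The map $w'\mapsto w$ is a backward move, and every backward move arises in this way. Moreover
$$\tau_{p-1}(w')\leq\tau_{p-1}(w),\qquad\tau_{p+2}(w')\geq\tau_{p+2}(w),$$
and $\tau_q$ is unchanged for $q\notin[p-1,p+2]$.
\end{lem}
\begin{proof}
Let $(a,x,y,d)=(\lambda_{p-1},\dots,\lambda_{p+2})$. We have $a-y\leq N-1$ and $x-d\geq N$, and hence $x>y$. So the consecutive differences of $(a,y,x-N,d)$ lie in $[0,N-1]$. Since $a-(x-N)\geq N$ and $y-d\leq N-1$, the word $w'$ has a backward move at $p$. Starting from a backward move, the inverse substitution gives a forward move in the same way. The inequalities hold because both $\lambda_p$ and $\lambda_{p+1}$ decrease.
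\end{proof}

\subsection{Moves and Knuth relations}
Fix $j\in I$ and order the letters by $j+1<j+2<\dots<j+N$. Call $p$ an \emph{ascent} of $w$ if $w_p<w_{p+1}$. If exactly one of $r-1$, $r$ is an ascent, let $K_rw$ be obtained by applying to $w_{r-1}w_rw_{r+1}$ the relevant Knuth relation
$$abc\leftrightarrow acb\quad(b\leq a<c),\qquad\qquad abc\leftrightarrow bac\quad(b<c\leq a).$$
It is well known that, for $i\neq j$, the operators $\te_i$ and $\tf_i$ preserve the set of ascents and commute with $K_r$ \cite{LLT95}. We say that $K_r$ is \emph{clean} at $w$ if it is defined and the ascent sets of $w$ and $K_rw$ differ only in $r-1$ and $r$.

\begin{lem}\label{knuth}
For each $j$, the moves of $w$ are exactly the maps $w\mapsto K_rw$ with $K_r$ clean at $w$. A move at $p$ has $r\in\{p,p+1\}$, and it is forward if and only if $r$ is an ascent of $w$.
\end{lem}
\begin{proof}
Write $[\,\cdot\,]$ for the truth value of a statement. With representatives in $\{j+1,\dots,j+N\}$ we have $\lambda_p-\lambda_{p+1}=w_p-w_{p+1}+N[w_p<w_{p+1}]$. Therefore
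$$1-\tau_p(w)=[w_{p-1}<w_p]+[w_p<w_{p+1}]-[w_{p-1}<w_{p+1}].$$
If $w_p=w_{p+1}$, then $p$ and $p+1$ are both tight and there is no move at $p$. Otherwise let $v$ be the one of $w$, $s_pw$ which has an ascent at $p$. Let $a,x,y,d$ be its letters in positions $p-1,\dots,p+2$, so that $x<y$. The formula gives two statements.
\begin{itemize}
\item We have $\tau_p(v)=1$ if and only if $x\leq a<y$, which means $s_pv=K_pv$. In the opposite case, $s_p$ does not affect the ascent at $p-1$.
\item We have $\tau_{p+1}(v)=1$ if and only if $x<d\leq y$, which means $s_pv=K_{p+1}v$. In the opposite case, $s_p$ does not affect the ascent at $p+1$.
\end{itemize}
So $(\tau_p(v),\tau_{p+1}(v))$ equals $(1,0)$ exactly when $s_p$ is a clean $K_p$, and equals $(0,1)$ exactly when $s_p$ is a clean $K_{p+1}$. In the first case the forward move starts at $v$, which has an ascent at $p$. In the second case it starts at $s_pv$, which has an ascent at $p+1$. Since $K_r$ exchanges the ascents at $r-1$ and $r$, the last claim follows.
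\end{proof}

The moves do not depend on $j$, and this is why they commute with all Kashiwara operators. We list the moves of a word from left to right.

\begin{prop}\label{transport}
Moves preserve $\eps_i$ and $\ph_i$ for every $i\in I$. If $\te_iw\neq0$, then $w$ and $\te_iw$ have equally many moves. For each $t$ their $t$-th moves have the same direction, and $\te_i$ sends the result of the $t$-th move of $w$ to the result of the $t$-th move of $\te_iw$. The same holds for $\tf_i$.
\end{prop}
\begin{proof}
Choose $j\neq i$ and use Lemma~\ref{knuth}. Distinct moves of $w$ correspond to distinct $r$. Since $r\in\{p,p+1\}$, the two orderings agree. The set of clean $K_r$ and their directions are determined by the ascents of $w$ and of the words $K_rw$. These ascents are preserved by $\te_i$ and $\tf_i$, which commute with $K_r$.
\end{proof}

\section{Simulation of cellular automata}\label{s5}
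We now store information in a word in such a way that the Kashiwara operators do not change it, while moves can rewrite it locally.

\subsection{Runs and gaps}
A \emph{run} is a maximal interval of tight positions. A run $[p',p]$ has a backward move at $p'-1$ and a forward move at $p$, and all moves arise in this way. The \emph{distance} between two consecutive runs is the left end of the second minus the right end of the first.

Let $w\mapsto w'$ be a forward move at $p$. We say that this move, and also its inverse, is
\begin{itemize}
\item \emph{blocked on the left} if $\tau_{p-1}(w')=1$ or $\tau_{p-2}(w)=\tau_{p-1}(w)=1$;
\item \emph{blocked on the right} if $\tau_{p+2}(w)=1$ or $\tau_{p+2}(w')=\tau_{p+3}(w')=1$;
\item \emph{free} if it is blocked on neither side.
\end{itemize}
These conditions depend only on the letters in $[p-3,p+4]$. A free forward move replaces a run of length at most two ending at $p$ by a run of length at most two beginning at $p+1$, and it leaves all other runs unchanged. We say that it \emph{pushes} the run to the right, and that its inverse pushes the run to the left.

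\begin{defn}
A run has \emph{right gap} $g$ if it can be pushed to the right $g$ times in succession, after which its forward move is blocked on the right. It has \emph{left gap} $g$ if it can be pushed to the left $g$ times in succession, after which its backward move is blocked on the left.
\end{defn}

A run has at most one gap on each side.

\begin{lem}\label{gaps}\mbox{}
\begin{enumerate}
\item If a run has right gap $g$, then there is a next run, at distance between $g+2$ and $2g+3$. The symmetric statement holds for left gaps.
\item Suppose that a run has both gaps. Let $q'$ be the right end of the previous run and $q$ the left end of the next. Then the two gaps are determined by the letters in $[q'-2,q+2]$.
\item If $\te_iw\neq0$, then the $t$-th runs of $w$ and $\te_iw$ admit the same pushes and have the same gaps, and pushing them commutes with $\te_i$. The same holds for $\tf_i$.
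\end{enumerate}
\end{lem}
\begin{proof}
Each push to the right advances the right end by one or two. If the forward move at $p$ is blocked on the right, then the next run begins at $p+2$ or $p+3$. This gives (1). It also shows that the right gap involves no letter beyond $q+2$. The left side is symmetric, which gives (2).

For (3) we express blocking by counting moves. Consider a forward move $w\mapsto w'$ at $p$. By Lemma~\ref{move} there are six possibilities for the triple $(\tau_{p-2}(w),\tau_{p-1}(w),\tau_{p-1}(w'))$. The number of moves to the left of $p$ changes as follows:
$$\begin{array}{c|cccccc}
\text{triple}&000&100&010&110&011&111\\ \hline
\text{change}&-1&-1&-1&+1&+1&+1
\end{array}$$
So the move is blocked on the left exactly when this number increases. Symmetrically, it is blocked on the right exactly when the number of moves to the right of $p$ decreases. Proposition~\ref{transport} now shows that blocking on either side is preserved by $\te_i$ and $\tf_i$. The $t$-th run is bounded by the moves numbered $2t-1$ and $2t$, and it remains the $t$-th run when pushed. This proves (3).
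\end{proof}

\subsection{Cells}
Fix an integer $s\geq1$.

\begin{defn}
For $0\leq t\leq s$, a \emph{cell of value $t$} is a run with left gap $2s+8+t$ and right gap $s+3-t$. Two cells are \emph{linked} if exactly one run lies between them and this run can be pushed to the right.
\end{defn}

Pushing a cell of value $t<s$ to the right gives a cell of value $t+1$, and pushing it back restores the value $t$. We call these two pushes \emph{admissible}.

\begin{lem}\label{cells}
An admissible push changes neither the other cells, nor their values, nor the links. Admissible pushes of different cells commute. Hence the values of all cells of a word can be reassigned independently, in a unique way, by admissible pushes.
\end{lem}
\begin{proof}
By Lemma~\ref{gaps}(1), a cell has distance at least $2s+10$ from the previous run and at most $2s+9$ from the next. So a neighbour of a cell is never a cell.

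Consider a push from value $t$ to value $t+1$, by a move at $p$. Before the push the right gap is at least $4$, so the next run begins at $p+6$ or later. The previous run ends at $p-10$ or earlier. Thus the two changed letters have distance at least $5$ from every other run. They therefore do not affect whether another run can be pushed to the right. They also lie outside the interval which Lemma~\ref{gaps}(2) attaches to any other cell, because that cell is not a neighbour of the pushed one.

So every other cell persists with its value. The same argument for the inverse push shows that no new cell appears. Finally, pushes of different cells are transpositions at disjoint positions.
\end{proof}

A run which can be pushed has length at most two. By Lemma~\ref{gaps}, the presence of a cell at a given position, its value, and its links are therefore determined by the letters within a distance depending only on $s$. The list of cells, values and links is invariant under the Kashiwara operators by Lemma~\ref{gaps}(3).

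\begin{lem}\label{exist}
For any $t_1,\dots,t_m\in[0,s]$ there is a word whose cells have the values $t_1,\dots,t_m$, each cell being linked to the next.
\end{lem}
\begin{proof}
Start with a word $\cdots N\,1212\cdots12\,3\cdots$, which has no tight position. Double some letters deep inside its alternating part. In this part a position is tight exactly when its letter equals a neighbouring letter. So the runs are the doubled letters, provided that these are separated from each other.

A forward move replaces $aaba$ by $abaa$, and so advances the run by two. It is free when the next run has distance at least four, and it is blocked on the right when that distance is two. Hence a distance $2g+2$ produces a gap $g$, and the same holds on the left. Now take $2m+1$ runs, and choose the distances so that the runs numbered $2,4,\dots,2m$ have the required gaps.
\end{proof}

\subsection{The automorphisms $S_F$}
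We say that a map $S$ on words has \emph{radius} $R$ if $(Sw)_p$ is a fixed function of $w_{p-R},\dots,w_{p+R}$. The group $\Aut(\Sigma^\Z)$ consists of the bijections of $\Sigma^\Z$ which, together with their inverses, have finite radius in the same sense.

Put $M=|\Sigma|^2$ and $s=2M-1$, and identify $\{0,\dots,M-1\}$ with $\Sigma\times\Sigma$. A \emph{site} with \emph{content} $t\in\{0,\dots,M-1\}$ is a pair of linked cells with the values $t$ and $s-t$, in this order. The first value of a site is smaller than $M$ and the second is at least $M$. Hence different sites are disjoint, and changing the content of a site does not create or destroy sites. A \emph{belt} is a maximal sequence of sites, each linked to the next.

We now use the conveyor belt construction of \cite{KR90}. To a belt with contents $(a_1,b_1),\dots,(a_m,b_m)$ we attach the periodic element of $\Sigma^\Z$ which repeats the block
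$$a_1\cdots a_m\,b_m\cdots b_1.$$
For $F\in\Aut(\Sigma^\Z)$, the image of this element again has period $2m$, so it defines new contents for the belt. Let $S_Fw$ be the word obtained from $w$ by writing the new contents into all belts, as Lemma~\ref{cells} allows.

\begin{prop}\label{SF}
The map $F\mapsto S_F$ is an injective homomorphism from $\Aut(\Sigma^\Z)$ to the group of crystal automorphisms of $\cH$. Each $S_F$ has finite radius and commutes with $\sh$ and $\pr$.
\end{prop}
\begin{proof}
The belts of $S_Fw$ are those of $w$, so $S_{FG}=S_FS_G$. The word $S_Fw$ is obtained by pushing runs according to instructions which depend only on the list of cells, values and links. By Lemma~\ref{gaps}(3) and Proposition~\ref{transport}, the map $S_F$ is therefore a crystal automorphism. All our definitions are invariant under $\sh$ and $\pr$.

The new content of a site depends only on a bounded number of nearby sites in its belt, and on whether the belt ends among them. All of this is determined by the letters within a bounded distance. Rewriting a site also changes only letters within a bounded distance. So $S_F$ has finite radius.

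If $F\neq\id$, then $F$ moves some periodic point, since periodic points are dense. We may take the period to be even. By Lemma~\ref{exist} the corresponding belt occurs in a word, so $S_F\neq\id$.
\end{proof}

\section{The crystals $X_{F,k}$}\label{s6}
It remains to apply Theorem~A. The following lemma is an adaptation of Kari's block decomposition \cite{Ka96}.

\begin{lem}\label{kari}
If $S_F$ and $S_F^{-1}$ have radius $R\geq1$, then $\sh^kS_F$ is sequential for all $k\geq3R$.
\end{lem}
\begin{proof}
Since $\sh=S_B$ is sequential, Theorem~A reduces us to $k=3R$. For $w\in\cH$ put $u=S_Fw$ and
$$x=w_{\leq0},\quad y=w_{\geq1},\quad v=u_{\leq3R},\quad z=u_{>3R},\quad b=\big(w_{[1,2R]},\,u_{[R+1,3R]}\big).$$
Then $\sh^{3R}S_F(x\otimes y)=v\otimes z$. Let $X$ be the finite set of all $b$ which occur.

The half word $y$ determines $u_{>R}$, and hence $(b,z)$. Conversely, $(b,z)$ determines $u_{>R}$, hence $w_{>2R}$, and hence $y$. In the same way $v$ and $(x,b)$ determine each other.

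Replacing $z$ by any element of $\cR$ leaves $v$ unchanged, and so leaves $b$ unchanged. Thus every pair $(b,z)\in X\times\cR$ occurs. Similarly every pair $(x,b)\in\cL\times X$ occurs. So $\alpha(x,b)=v$ and $\beta(b,z)=y$ define a presentation.
\end{proof}

\begin{defn}
Whenever $k\geq 1$ and $\sh^kS_F$ is sequential, $X_{F,k}$ denotes the corresponding perfect crystal.
\end{defn}

\subsection{Main proofs}
\begin{proof}[Proof of Theorem B]
Part (1) follows from Theorem~A and Proposition~\ref{SF}, which also give $X_{\id,k}\cong B^{\otimes k}$. Put $X=X_{F,k}$ and $S=\sh^kS_F$, and let $Y=X_{F^{-1},l}$ with $l$ large. Then
\begin{equation}\label{inv}
X\otimes Y\cong B^{\otimes(k+l)}.
\end{equation}
Both $X$ and $Y$ are regular by Lemma~\ref{basic}. We write $\omega_1$ for the weight of the letter $1$.

\smallskip\noindent\emph{The character.}
The characters lie in the group ring of the weight lattice of $\mathfrak{sl}_N$, which is a unique factorization domain. The element $\ch B$ is irreducible, because its Newton polytope is a simplex with primitive edges. By \eqref{inv} and Weyl group invariance, we get $\ch X=(\ch B)^{k'}$ and $\ch Y=(\ch B)^{l'}$ with $k'+l'=k+l$.

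Consider the word $w=\cdots N\,1\cdots1\,2\,3\cdots$, where the block of letters $1$ covers the positions $1,\dots,k$. It has at most one run, so it has no cell and $S_Fw=w$. Write its right half as $\beta(b,z)$. Then $z=w_{>k}$, and so $\wt(b)=k\omega_1$. This forces $k'\geq k$. In the same way $l'\geq l$, and therefore $k'=k$ and $l'=l$.

\smallskip\noindent\emph{Simplicity.}
Let $b\in X$ be extremal of dominant weight $\mu$. Let $u\in Y$ be the element of weight $l\omega_1$, which is extremal because its weight has maximal length. The weights of $b$ and $u$ lie in the same chamber, so $b\otimes u$ is extremal. The crystal $B^{\otimes(k+l)}$ is simple \cite{AK97}, and hence $\mu+l\omega_1=(k+l)\omega_1$. Thus $\mu=k\omega_1$, which has multiplicity one in $X$.

\smallskip\noindent\emph{Promotion.}
Since $\pr$ commutes with $S$, conjugating a presentation of $S$ by $\pr$ gives another one. By Lemma~\ref{uniq} there is a unique permutation $\pr$ of $X$ with $\pr\alpha(x,b)=\alpha(\pr x,\pr b)$. This equation implies $\pr^N=\id$ and $\pr\te_i=\te_{i+1}\pr$ on $X$.

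\smallskip\noindent\emph{The energy function.}
For a word $w=x\otimes y$ with lift $\lambda$, put $\mu_p=\lambda_p+(N-1)p$. This sequence takes constant values $\mu_-$ for $p\ll0$ and $\mu_+$ for $p\gg0$. Define
$$d(x)=\sum_{p\leq0}(\mu_p-\mu_-),\qquad d'(y)=\sum_{p\geq1}(\mu_p-\mu_+),$$
and put $D(w)=d(x)+d'(y)$ and $\eta(w)=\mu_+-\mu_-$.

Suppose that $\te_i$ acts on a half word at position $p$. Within that half, the left neighbour of $p$ is not $i$ and the right neighbour is not $i+1$. So a lift of the result is obtained by lowering $\lambda_p$ by one. Hence $\te_i$ lowers $d$ on $\cL$, and $d'$ on $\cR$, by one.

We have $D(\sh w)=D(w)+\eta(w)$ and $\eta(\sh w)=\eta(w)$. By Lemma~\ref{move}, a forward move preserves $\eta$ and lowers $D$ by $N$. Rewriting a site uses equally many forward and backward moves, so $S_F$ preserves both $D$ and $\eta$. Consequently
$$D(w)-2D(Sw)+D(S^2w)=0.$$
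For $w=x\otimes\beta(b,\beta(b',z))$, this identity says that
$$E(b\otimes b'):=d(x)-2d(\alpha(x,b))+d(\alpha(\alpha(x,b),b'))$$
equals an expression in $b$, $b'$ and $z$ alone. So $E$ is independent of $x$. Choosing $x$ with $\ph_i(x)=0$, we see that $\te_i$ changes $E$ by $+1$ if it acts on $b$, and by $-1$ if it acts on $b'$.

Let $h$ be the linear form on weights of level zero with $h(\alpha_i)=1$ for $i\neq0$. Then $h(\alpha_0)=1-N$, and the function
$$H(b\otimes b')=\tfrac1N\big(E(b\otimes b')-h(\wt b-\wt b')\big)$$
changes in the required way. It is integer valued after adding a constant, because $X\otimes X$ is connected by Lemma~\ref{basic}. This proves (2).

\smallskip\noindent\emph{Comparison with KR crystals.}
A tensor product of KR crystals with highest weight $k\omega_1$ has factors $B^{1,s_1},\dots,B^{1,s_m}$ with $\sum s_a=k$. Since $|B^{1,s}|<N^s$ for $s\geq2$, it has $N^k$ elements only if it is $B^{\otimes k}=X_{\id,k}$. So (3) follows from (1) and (2).
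\end{proof}

\begin{proof}[Proof of Theorem C]
(1) Given the local rule of a reversible automaton $F$, one finds the rule of $F^{-1}$ by exhaustive search. The constructions in Proposition~\ref{SF}, Lemma~\ref{kari} and Proposition~\ref{struct} then involve only finite words. So the graph of $X=X_{F,k}$ is computable from $F$, for a suitable $k$.

By Theorem~B, the power $X^{\otimes m}\cong X_{F^m,km}$ is a tensor product of KR crystals if and only if $F^m=\id$. Kari and Ollinger proved that it is undecidable whether a given one-dimensional reversible cellular automaton satisfies $F^m=\id$ for some $m\geq1$ \cite{KO08}.

(2) Let $F$ have order two, let $k$ be a large multiple of $N$, and put $X=X_{F,k}$. Choose an odd integer $m>(2N+1)^{r+1}$. The simple perfect crystal $X^{\otimes m}\cong X_{F,km}$ is not a tensor product of KR crystals, whereas $X^{\otimes(m+1)}\cong B^{\otimes k(m+1)}$.

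A ball of radius $r+1$ in $X^{\otimes m}$ has at most $(2N+1)^{r+1}$ elements, and each arrow changes one tensor factor. So some factor has the same entry $b$ throughout the ball. By Lemma~\ref{basic} there are $j\in I$ with $\ph_j(b)\geq1$ and $g\in X$ with $\eps(g)=\Lambda_j$. The weight $\ph(g)$ has level one. It is congruent to $\Lambda_j$ modulo the root lattice, because $N$ divides $k$ and $\ch X=(\ch B)^k$. Hence $\ph(g)=\Lambda_j$.

By \eqref{tens}, the elements $b$ and $b\otimes g$ have the same $\eps$ and $\ph$. On the concentric ball of radius $r$, no Kashiwara operator acts on the entry $b$. Replacing $b$ by $b\otimes g$ therefore maps this ball isomorphically onto a ball of radius $r$ in $X^{\otimes(m+1)}$.
\end{proof}

We close with the simplest automata, those of radius zero.

\begin{ex}
Let $G$ be a finite group, acting on the alphabet $\Sigma=G$ by left multiplication. For large $k$, Theorem~B gives pairwise non-isomorphic simple perfect crystals $X_g$, $g\in G$, with
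$$X_1\cong B^{\otimes k},\qquad X_g\otimes X_h\cong X_{hg}\otimes B^{\otimes k}.$$
If $g$ has order $m$, then $X_g^{\otimes m}\cong B^{\otimes km}$, and no smaller positive power of $X_g$ is a tensor product of KR crystals. If $gh\neq hg$, then $X_g$ and $X_h$ admit no combinatorial $R$-matrix, although both commute with $B$.
\end{ex}

\begin{thebibliography}{DFJMN93}
\bibitem[AK97]{AK97} T.~Akasaka and M.~Kashiwara, Finite-dimensional representations of quantum affine algebras, Publ. Res. Inst. Math. Sci. 33 (1997), 839--867.
\bibitem[BST10]{BST10} J.~Bandlow, A.~Schilling and N.~M.~Thi\'ery, On the uniqueness of promotion operators on tensor products of type $A$ crystals, J. Algebraic Combin. 31 (2010), 217--251.
\bibitem[BFKL06]{BFKL06} G.~Benkart, I.~Frenkel, S.-J.~Kang and H.~Lee, Level 1 perfect crystals and path realizations of basic representations at $q=0$, Int. Math. Res. Not. (2006).
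\bibitem[DFJMN93]{DFJMN93} B.~Davies, O.~Foda, M.~Jimbo, T.~Miwa and A.~Nakayashiki, Diagonalization of the XXZ Hamiltonian by vertex operators, Comm. Math. Phys. 151 (1993), 89--153.
\bibitem[FOS10]{FOS10} G.~Fourier, M.~Okado and A.~Schilling, Perfectness of Kirillov--Reshetikhin crystals for nonexceptional types, Contemp. Math. 506 (2010), 127--143.
\bibitem[JS26]{JS26} I.-S.~Jang and T.~Scrimshaw, Special Kirillov--Reshetikhin crystals, arXiv:2608.27949.
\bibitem[KMN92]{KMN92} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa, T.~Nakashima and A.~Nakayashiki, Affine crystals and vertex models, Internat. J. Modern Phys. A 7, Suppl. 1A (1992), 449--484.
\bibitem[Kar96]{Ka96} J.~Kari, Representation of reversible cellular automata with block permutations, Math. Systems Theory 29 (1996), 47--61.
\bibitem[KO08]{KO08} J.~Kari and N.~Ollinger, Periodicity and immortality in reversible computing, MFCS 2008, Lecture Notes in Comput. Sci. 5162, 419--430.
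\bibitem[Kas05]{Ka05} M.~Kashiwara, Level zero fundamental representations over quantized affine algebras and Demazure modules, Publ. Res. Inst. Math. Sci. 41 (2005), 223--250.
\bibitem[KR90]{KR90} K.~H.~Kim and F.~W.~Roush, On the automorphism groups of subshifts, Pure Math. Appl. Ser. B 1 (1990), 203--230.
\bibitem[Kus12]{Ku12} D.~Kus, Realization of affine type $A$ Kirillov--Reshetikhin crystals via polytopes, arXiv:1209.6019.
\bibitem[LLT95]{LLT95} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, Crystal graphs and $q$-analogues of weight multiplicities for the root system $A_n$, Lett. Math. Phys. 35 (1995), 359--374.
\bibitem[NY96]{NY96} A.~Nakayashiki and Y.~Yamada, Crystalizing the spinon basis, Comm. Math. Phys. 178 (1996), 179--200.
\bibitem[Shi02]{Sh02} M.~Shimozono, Affine type $A$ crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties, J. Algebraic Combin. 15 (2002), 151--187.
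\bibitem[Ste03]{St03} J.~R.~Stembridge, A local characterization of simply-laced crystals, Trans. Amer. Math. Soc. 355 (2003), 4807--4823.
\end{thebibliography}
\end{document}
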